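# Cube-Root Law for Tunneling into Smooth Edges of Quantum Hall Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how the suppression of tunneling into a smooth quantum Hall edge depends on its width $d$. Existing boson theories give an exponent linear in $d$, fixed by a cutoff at the magnetic length $l$. We show that elastic stiffness makes the theory finite without a cutoff. The exponent then grows as $(d/l)^{1/3}$, with a coefficient that we obtain in closed form for a general density profile. We then dispense with bosonization. For the microscopic Coulomb Hamiltonian in the lowest Landau level, we prove that the spectral weight below an energy of order $(e^2/l)(l/d)^{2/3}$ is at most $\exp[-c(d/l)^{1/3}]$ for most values of a local gate voltage, whatever the ground state and the length of the edge. The elastic edge attains this order.

---

Tunneling is one of the most direct probes of the excitations at the boundary of a quantum Hall system. At a sharp edge the current follows the power law of Wen's chiral Luttinger liquid [1,2]. An edge defined by gates is instead smooth: its density varies over a distance $d\gg l$ [3], and it carries many acoustic branches besides the magnetoplasmon [4]. Conti and Vignale (CV) [5] treated these branches as independent bosons and found that each adds about $1/\bar\nu$ to the tunneling exponent, where $\bar\nu$ is the bulk filling. The sum diverges. Cutting it off at $d/l$ branches gives an exponent linear in $d$.

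Han and Thouless reached similar results [6]. CV later replaced the cutoff by the form factor of the tunneling orbital, again obtaining the linear law [7]. Elasticity was subsequently applied to the bulk and to sharp edges [8], and dissipative edges were treated with composite fermions [9]. Pseudogaps have also been calculated for homogeneous crystals, liquids and stripe phases [10–12]. All of these calculations rest on an effective description of the low-energy states.

In this paper we show that the relevant transverse length at a smooth edge is $l^{1/3}d^{2/3}$, rather than $l$. We first solve the boson theory with elastic stiffness included, and obtain the exponent (10). We then prove the inequality (13), which shows that a suppression of the same order is forced by the microscopic Hamiltonian. We set $\hbar=e^2=l=1$, and write $c$ and $C$ for positive constants independent of $d$.

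Consider an edge $0<y<d$, uniform along $x$. Its density $\rho_0=\nu_0/2\pi$ is a fixed nondecreasing function of $y/d$ with integrable derivative. In the elastic theory [8], $\delta\rho=-\nabla\cdot(\rho_0\mathbf u)$ and $[u_x(\mathbf r),u_y(\mathbf r')]=-i\delta(\mathbf r-\mathbf r')/\rho_0$. A modulus that resisted the slip $\partial_yu_x$ would gap the acoustic branches. We therefore describe the edge as a stack of freely sliding layers, as in a multiply reconstructed edge [13] or a stripe state [14], and keep the cost of changing their spacing. With $u=u_y$, the model is

$$H_{\rm el}=\frac12\int v(\mathbf r-\mathbf r')\,\delta\rho(\mathbf r)\delta\rho(\mathbf r')+\frac12\int Y\left[(\partial_yu)^2+\frac{u^2}{d^2}\right].\tag{1}$$

Here $Y$ is a fixed positive continuous function of $y/d$, and $v=e^{-r/D}/r$ with $D$ a fixed multiple of $d$. The screening removes the logarithm in the magnetoplasmon velocity, which CV neglect. The last term removes the zero mode $u=\text{const}$. Neither enters the result.

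For $k>0$ let $\Xi_k=(\delta\rho_k(y),u_k(y))$. Up to the orientation of $x$ and the sign of $u$,

$$[\Xi_k,\Xi_{k'}^\dagger]=2\pi k\,\delta(k-k')J,\qquad H_{\rm el}=\int_0^\infty\frac{dk}{2\pi}\,\Xi_k^\dagger V\Xi_k,\qquad
J=\begin{pmatrix}\rho_0'&1\\1&0\end{pmatrix},\quad V=\begin{pmatrix}v_k&0\\0&\mathcal Y\end{pmatrix}.\tag{2}$$

The kernel of $v_k$ is $2K_0(\kappa|y-y'|)$ with $\kappa^2=k^2+D^{-2}$, and $\mathcal Y=-\partial_yY\partial_y+Y/d^2$ with free ends. The inverse of $JV$ is compact and symmetric in the scalar product defined by $V$, so its eigenvectors form an orthonormal basis. A mode of velocity $w_n$ and potential $\Phi_n=v_k\delta\rho_n$ has $u_n=\Phi_n/w_n$ and

$$w_n^2\,v_k^{-1}\Phi_n=w_n\rho_0'\,\Phi_n+\mathcal Y\Phi_n .\tag{3}$$

At $Y=0$ this is the eigenvalue problem of Refs. [4,5].

An electron added at $y_0$ shifts $\Xi_k$ by $e=(\delta(y-y_0),0)$. It thus creates a coherent state in which mode $n$, of energy $k|w_n|$, has amplitude $\Phi_n(y_0)/\sqrt{k|w_n|}$. The normalized imaginary-time Green's function is

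$$G(\tau)=\exp\left[-\int_0^\infty\frac{dk}{k}\sum_n\frac{|\Phi_n(y_0)|^2}{2\pi|w_n|}\left(1-e^{-k|w_n|\tau}\right)\right].\tag{4}$$

At $Y=0$ the weights are those of CV.

The sum can be done without finding the modes. The eigenfunction expansion gives $\sum_n|\Phi_n(y_0)|^2/(w+iw_n)=\langle e,(wV^{-1}+iJ)^{-1}e\rangle$. We eliminate the second component and take the real part, and use

$$\frac{1-e^{-k|w_n|\tau}}{|w_n|}=\frac2\pi\int_0^\infty\frac{1-\cos kw\tau}{w^2+w_n^2}\,dw .$$

This yields

$$-\ln G(\tau)=\frac1{\pi^2}\int_0^\infty\frac{dk}{k}\int_0^\infty dw\,(1-\cos kw\tau)\,{\rm Re}\,T_{kw}^{-1}(y_0,y_0),\tag{5}$$

$$T_{kw}=\frac{w^2}{2\pi}\sqrt{\kappa^2-\partial_y^2}+iw\rho_0'+\mathcal Y .$$

We let $T$ act on the whole line, with its last two terms confined to $0<y<d$. Eliminating the exterior turns its first term back into $w^2v_k^{-1}$.

Fix $y_0/d$ at an interior point where $\rho_0'$ is continuous and positive. In terms of the local values of $\rho_0'$ and $Y$, define

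$$q_*=(2\pi\rho_0'^2/Y)^{1/3},\qquad s=q_*(y-y_0),\qquad \mathsf w=\frac{wq_*}{2\pi\rho_0'},\qquad \epsilon=\frac{\kappa}{q_*}.$$

The scaled width $\mathsf d=q_*d$ is proportional to $d^{1/3}$, and $T=Yq_*^2\,\mathsf T$ with

$$\mathsf T=\mathsf w^2\sqrt{\epsilon^2-\partial_s^2}+i\mathsf w\,\mathsf a-\partial_s\mathsf b\,\partial_s+\mathsf b/\mathsf d^2 .\tag{6}$$

Here $\mathsf a,\mathsf b\ge0$ are fixed functions of $s/\mathsf d$, equal to one at the origin. In these variables $dw\,T^{-1}(y_0,y_0)=(q_*/\rho_0')\,d\mathsf w\,\mathsf T^{-1}(0,0)$.

Let $\phi=\mathsf T^{-1}\delta$, and let $\mathcal E$ be the sum of the real and imaginary parts of $\langle\phi,\mathsf T\phi\rangle$. Every term in $\mathcal E$ is nonnegative, and $\mathcal E\le\sqrt2|\phi(0)|$. Choose a smooth cutoff $\chi(s/\mathsf d)$, equal to one near zero and supported where $\mathsf a,\mathsf b\ge1/2$. Since $\epsilon\ge c/\mathsf d$, multiplication by $\chi$ is uniformly bounded in the norm with Fourier weight $q^2+\epsilon^2$. By interpolation it is also bounded in the norm with weight $\sqrt{q^2+\epsilon^2}$. Hence

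$$\int dq\left(\mathsf w^2\sqrt{q^2+\epsilon^2}+\mathsf w+q^2\right)|\widetilde{\chi\phi}(q)|^2\le C\mathcal E ,$$

and the Cauchy–Schwarz inequality gives

$$|\phi(0)|+\mathcal E\le C\,I(\mathsf w,\epsilon),\qquad I=\int\frac{dq}{\mathsf w^2\sqrt{q^2+\epsilon^2}+\mathsf w+q^2}.\tag{7}$$

The function $I(\mathsf w,0)$ is $O(\mathsf w^{-1/2})$ at small $\mathsf w$ and $O(\mathsf w^{-2}\ln\mathsf w)$ at large $\mathsf w$. Also $\int I\,d\mathsf w=O(\epsilon^{-1/2}\ln\epsilon)$ at large $\epsilon$. Thus (5) converges without any cutoff.

As $\tau\to\infty$ at fixed $d$, these bounds show that the ranges $k<k_2/\tau$ and $k>k_1$ contribute $O(1)$ to (5). In between, for small $k_1$ and large $k_2$, the integrand is close to its $k=0$ value in $L^1(dw)$, and the cosine drops out by the Riemann–Lebesgue lemma. Therefore $G=\tau^{-g+o(1)}$, with

$$g=\frac{q_*}{\pi^2\rho_0'}\int_0^\infty d\mathsf w\;{\rm Re}\,\mathsf T^{-1}(0,0)\Big|_{k=0}.\tag{8}$$

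The spectral weight $W(\omega)$ below energy $\omega$ obeys $G(\tau)-e^{-\omega\tau}\le W(\omega)\le e^{\omega\tau}G(\tau)$. Taking $\tau=\omega^{-1}\ln^2\omega$ on the left and $\tau=\omega^{-1}$ on the right gives $W=\omega^{g+o(1)}$. So $g$ is the exponent of the current–voltage characteristic.

Now let $d\to\infty$ at $k=0$ and fixed $\mathsf w$. By (7), $\chi\phi$ is bounded in $H^1$ and $\|\phi\|_2\le C\mathsf d^{1/2}$. Test $\mathsf T\phi=\delta$ against a smooth function of compact support. The nonlocal kernel is $O(s^{-2})$, so $(1-\chi)\phi$ contributes $O(1/\mathsf d)$. Every weak limit of $\chi\phi$ therefore solves the equation with $\mathsf a=\mathsf b=1$ and $\epsilon=1/\mathsf d=0$, whose solution is unique. Point values are weakly continuous in $H^1$, and (7) permits dominated convergence. The integral in (8) thus tends to

$$\int\frac{dq}{2\pi}\int_0^\infty{\rm Re}\,\frac{d\mathsf w}{\mathsf w^2|q|+i\mathsf w+q^2}=\int_0^\infty\frac{dq}{\sqrt{1+4q^3}}=\frac{\Gamma(1/3)\Gamma(1/6)}{3\cdot4^{1/3}\sqrt\pi}.\tag{9}$$

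Restoring units, we obtain

$$\boxed{\;g=\frac{\Gamma(1/3)\Gamma(1/6)}{3\pi^{11/6}}\left(\frac{e^2}{Y(y_0)\,l^4\,\nu_0'(y_0)}\right)^{1/3}[1+o(1)]\;}\tag{10}$$

The numerical coefficient is about $0.61$. The exponent depends only on the local gradient and stiffness, and it grows as $d^{1/3}$ for every $Y>0$. The divergence found by CV reappears as $Y\to0$.

Inserting (7) in (5) also gives $G(\tau)\ge(2+\tau/d)^{-Cd^{1/3}}$ for all $\tau$. Taking $\tau$ to be a large multiple of $d$, we find for every fixed $b>0$ and large $d$

$$W(b\,d^{-2/3})\ge\exp(-C_b\,d^{1/3}).\tag{11}$$

We now show that an inequality opposite to (11) holds without assuming layers or bosons. Let $\psi$ be the lowest Landau level field. Its anticommutator $\Pi(\mathbf r,\mathbf r')$ has modulus $e^{-|\mathbf r-\mathbf r'|^2/4}/2\pi$. Write $\rho=\psi^\dagger\psi$, $\delta\rho=\rho-\rho_0$ and $\delta\rho[f]=\int f\,\delta\rho$. We place the tunneling point at the origin and consider, in Fock space over the whole plane,

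$$H=\frac12\int\frac{\delta\rho(\mathbf r)\delta\rho(\mathbf r')}{|\mathbf r-\mathbf r'|}+\delta\rho[U]+tQ,\qquad Q=\delta\rho[e^{-r^2/R^2}].\tag{12}$$

The first term is the Hamiltonian of CV, and the last is a gate of radius $R$ and voltage $t$, with $|t|\le2$.

The profile is $\rho_0=\gamma*\varrho_0$, where $\gamma=e^{-r^2}/\pi$ and $2\pi\varrho_0\in[0,1]$ is the reference occupation of the orbitals. We assume that $\varrho_0$ is integrable and that its derivatives of order $j$ are bounded by $C_jd^{-j}$. The residual potential $U$ includes the chemical potential. Its derivatives of order $j\ge0$ are bounded by $C_jR^{-j}$, and it exceeds some positive number outside a bounded set. From now on $c$ and $C$ depend only on the $C_j$, and in particular not on the size of the sample.

Let $E(t)$ be the ground-state energy and $\hat H=H-E(t)$. Let $\theta_\omega$ project onto $\hat H\le\omega$, and put $a=\sqrt{2\pi}\,\psi$. The weight $W(\omega)$, for either addition or removal of an electron, is at most $\|\theta_\omega a^\dagger(0)\theta_\omega\|^2$. We shall prove that, for $4\le R\le d^{2/3}$ and $0<p\le1$,

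$$\boxed{\;W(cp/R)\le\exp\left(-c\sqrt{pR}\right)\;}\tag{13}$$

for all $t\in[-1,1]$ outside a set of measure at most $p$.

The method is the complex gauge transformation of McBryan and Spencer [15], applied in imaginary time as in the charge-spreading picture of Levitov and Shytov [16]. Dipole conservation and an assumed finite compressibility have been combined before to exclude long-range order [17]. Here the required capacitance bound follows by averaging over $t$, in the manner of Wegner [18]. The main difficulty is the long range of the interaction, and we deal with it first.

The first step is a bound on the potential $\Phi(\mathbf r)=\int\delta\rho(\mathbf r')/|\mathbf r-\mathbf r'|$:

$$\pm\Phi(\mathbf r)\le\hat H+C\quad\text{for all }\mathbf r.\tag{14}$$

This is an operator version of the maximum principle used for classical Coulomb gases [19].

Since $\rho(\mathbf r)$ and its derivatives are bounded operators, $\|\nabla\nabla\Phi\|\le C$. Commutators of $\Phi$ and $\nabla\Phi$ with $\psi$ are also bounded. Directly from (12),

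$$[\psi(\mathbf r),H]=\int\Pi(\mathbf r,\mathbf r')\,\mathcal V(\mathbf r')\psi(\mathbf r')\,d^2r',\tag{15}$$

where $\mathcal V-\Phi$ is a bounded real function.

Let $m$ be the smallest number for which $K(\mathbf r)=\hat H+m-\Phi(\mathbf r)\ge0$ everywhere. It is finite. Indeed, the electron number obeys $N\le C_{\rm s}(1+\hat H)$ with a sample-dependent $C_{\rm s}$, and $\Phi\le L+N/L$ for every $L>0$.

Fix $\mathbf r$. Let $a_j$ annihilate the orbital $\varphi_j$ of angular momentum $j$ about $\mathbf r$, so that $a=a_0$, and put $n=a^\dagger a$. We write $\mathcal R$ for any operator $\int\psi^\dagger(\mathbf r_1)B(\mathbf r_1,\mathbf r_2)\psi(\mathbf r_2)$ with $\|B\|\le Ce^{-|\mathbf r_1-\mathbf r|-|\mathbf r_2-\mathbf r|}$. By Cauchy–Schwarz,

$$|\langle\mathcal R\rangle|\le C\int e^{-|\mathbf r'-\mathbf r|}\langle n(\mathbf r')\rangle\,d^2r' .$$

Both $\Phi(\mathbf r)$ and $\nabla^2\Phi(\mathbf r)$ conserve angular momentum and commute with $n$, while $\nabla\Phi$ changes it by one unit. Reordering these operators within a bilinear in $a_0$ and $a_1$ therefore produces only terms $\mathcal R$.

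Expand $\mathcal V$ to first order about $\mathbf r$ in (15), and use $n\hat H=a^\dagger\hat Ha+a^\dagger[a,H]$. This gives

$$nK=a^\dagger\hat Ha+mn+a^\dagger\nabla\Phi\cdot\mathbf a_1+\mathcal R .$$

Here $\mathbf a_1=\int\bar\varphi_0(\mathbf r')(\mathbf r'-\mathbf r)\psi(\mathbf r')$ is proportional to $a_1$, and $a^\dagger\mathbf a_1+\mathbf a_1^\dagger a=\nabla n$. We multiply on the right by $n$ and by $1-n$, and use $(1-n)K(1-n)\ge0$, to find

$$nKn=a^\dagger\hat Ha+mn+\mathcal R,\qquad K\ge nKn+\nabla\Phi\cdot\nabla n+\mathcal R .\tag{16}$$

For a unit vector $\mathbf e$, the inequality $K(\mathbf r+3\mathbf e)\ge0$ implies $\mathbf e\cdot\nabla\Phi\le K/3+C$.

Now convolve (16) with the Poisson kernel $P=(1+r^2)^{-3/2}/2\pi$, which satisfies $|\nabla P|\le3P/2$. Integrate the gradient term by parts, using $(\nabla\Phi)n=n(\nabla\Phi)n+\mathcal R$ and $(\nabla^2\Phi)n=\mathcal R$. The result is

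$$P*K\ge\tfrac12P*(nKn)-C\,P*n\ge(m/2-C)\,P*n .\tag{17}$$

On the other hand, $K=P*K-P_1*\delta\rho$, where $P_1=1/r-(1+r^2)^{-1/2}\ge0$. Since $\rho_0\ge0$ and $\rho(\mathbf r)$ is itself of type $\mathcal R$, we have $P_1*\delta\rho\le C\,P*n$. If $m$ exceeds a fixed constant, (17) then gives $K\ge\frac12P*K$.

The $j$-fold convolution of $\Phi$ with $P$ is the potential at height $j$ above the plane, which is at most $N/j$. Iterating, we obtain

$$K\ge2^{-j}(\hat H+m-N/j)\ge2^{-j}(m-1)\qquad(j\ge C_{\rm s}).$$

This contradicts the minimality of $m$, and proves the upper sign in (14). For the lower sign we exchange $\psi$ with $\psi^\dagger$ and $n$ with $1-n$. We then use $\rho_0\le1/2\pi$ in place of $\rho_0\ge0$, and $\int\rho_0$ in place of $N$.

The second step converts (14) into a bound on fluctuations. Put $M=\hat H+m$, where $m$ is now a large fixed constant, and let $\Theta=\sup_{\mathbf r}\|\nabla\Phi(\mathbf r)M^{-1}\|$. This is finite for a finite sample.

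Equation (15) and the reproducing property of $\Pi$ give $[\delta\rho[f],H]=Z-Z^\dagger$, where

$$Z=\int\psi_1^\dagger\,\Pi_{12}\Pi_{23}\,(f_2-f_1)(\mathcal V_3-\mathcal V_2)\,\psi_3$$

and the subscripts label three integration points. Moving $\mathcal V_3-\mathcal V_2$ to the right costs a bounded commutator. Hence $\|[H,\delta\rho[f]]M^{-1}\|\le C(1+\Theta)\|\nabla f\|_1$.

Next, as in Nelson's commutator theorem [20], the formula $M^{-1/2}=\pi^{-1}\int_0^\infty x^{-1/2}(M+x)^{-1}dx$ gives

$$\|XM^{-1}\|\le\|M^{-1/2}XM^{-1/2}\|+\frac{2}{\pi m}\|[H,X]M^{-1}\| .\tag{18}$$

Take for $X$ a component of $\nabla P*\Phi=\delta\rho[\nabla(1+|\cdot-\mathbf r|^2)^{-1/2}]$, which differs from $\nabla\Phi$ by a bounded operator. By (14) and (18), $\Theta\le C+C(1+\Theta)/m$. For large $m$ this gives $\Theta\le C$.

Call $f$ a bump of size $s\ge1$ and unit height, centered at $\mathbf z$, if

$$|\partial^\alpha f|\le C_{\alpha\beta}\,s^{-|\alpha|}(1+|\mathbf r-\mathbf z|/s)^{-\beta}\quad\text{for all }\alpha,\beta .$$

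We have $\delta\rho[f]=(2\pi)^{-1}\int\Phi\,\sqrt{-\nabla^2}f$, and both $\sqrt{-\nabla^2}f$ and $\nabla f$ have $L^1$ norm $O(s)$. So (14) and (18) give

$$\|\delta\rho[f]M^{-1}\|\le Cs .\tag{19}$$

It is convenient to pass to guiding centers. Let $\varrho[f]$ be the second quantization of the Weyl-ordered function $f$ of the guiding center, and let $\delta\varrho[f]=\varrho[f]-\int\varrho_0f$. Then $\delta\rho[f]=\delta\varrho[\gamma*f]$.

For fermions, $\|\varrho[f]\|$ is at most the trace norm of the one-particle operator, which is at most $C\sum_{|\alpha|\le3}\|\partial^\alpha f\|_1$ [21]. Thus $\|\delta\varrho[f]\|\le Cs^2$ for a bump. Since $f-\gamma*f$ has height $s^{-2}$, (19) also holds for $\delta\varrho[f]$. We use (19) on $\hat H\le s$ and the norm bound on $\hat H>s$, and obtain

$$\|\delta\varrho[f]\Lambda\|\le Cs\left(1+\sqrt{s/R}\right),\qquad\Lambda=(1+R\hat H)^{-1/2}.\tag{20}$$

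The third step estimates the transformed Hamiltonian $H_\lambda=e^{\lambda Q}He^{-\lambda Q}$. Put $\mathcal D=[Q,\cdot\,]$. We claim that

$$\|\Lambda(\mathcal D^kH)\Lambda\|\le CR^{2-2k}\qquad(k=2,4,6).\tag{21}$$

The symbol $F$ of $Q$ is a Gaussian bump of size $R$. The projected density algebra [22] gives $\mathcal D\varrho[f]=\varrho[\mathcal Lf]$, where

$$\mathcal Lf(\mathbf r)=\int\frac{d^2q}{(2\pi)^2}\tilde F(\mathbf q)e^{i\mathbf q\cdot\mathbf r}\left[f(\mathbf r+\mathbf q^\perp/2)-f(\mathbf r-\mathbf q^\perp/2)\right],\qquad\int\mathcal Lf=0 .$$

Taylor expansion gives $\mathcal Lf=\boldsymbol\xi\cdot\nabla f+\mathcal L'f$, where $\boldsymbol\xi=-i(\nabla F)^\perp$ is divergence free. For a unit bump of size $s$, the functions $\mathcal Lf$ and $\mathcal L'f$ obey the bounds of a product of that bump with a bump of size $R$ at the origin. Their heights are $(Rs)^{-1}$ and $(Rs)^{-3}$, respectively. This follows because $\tilde F$ is concentrated at $q\lesssim1/R$, and integration by parts in $\mathbf q$ supplies the decay in $r/R$.

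In the same way $\mathcal L^k(\gamma*U)$ is a bump of size $R$ and height $R^{-2k}$, so the term $\delta\rho[U]$ satisfies (21). The gate term commutes with $Q$.

The Gaussian representation of $1/r$ turns the Coulomb term into

$$\frac{4}{\pi^{3/2}}\int_0^\infty\frac{ds}{\sigma^4}\int d^2z\,X^2,\qquad X=\delta\varrho[f_{\mathbf z}],\quad f_{\mathbf z}=e^{-2|\mathbf r-\mathbf z|^2/\sigma^2},\quad\sigma^2=s^2+2 .\tag{22}$$

We treat short and long scales separately, with the notation $\eta(\mathbf z)=(1+|\mathbf z|)^{-3}$.

For $\sigma\le R$ we use the fact that a rigid displacement costs no energy, a cancellation familiar from commutator estimates for Coulomb gases [23]. Because $\nabla\cdot\boldsymbol\xi=0$, we may replace $\mathcal D$ under the $\mathbf z$ integral by the derivation $\mathcal D_\xi=\mathcal D+\boldsymbol\xi(\mathbf z)\cdot\nabla_z$. On symbols it acts as

$$\mathcal L_\xi=[\boldsymbol\xi(\mathbf r)-\boldsymbol\xi(\mathbf z)]\cdot\nabla_r+\boldsymbol\xi(\mathbf z)\cdot(\nabla_r+\nabla_z)+\mathcal L' .$$

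Consider families of bumps of size $\sigma$ at $\mathbf z$ on which each application of $\nabla_r+\nabla_z$ gains a factor $1/R$. This class contains $f_{\mathbf z}$. Each of the three terms in $\mathcal L_\xi$ preserves it and gains a factor $R^{-2}\eta(\mathbf z/R)$. Moreover,

$$\mathcal D_\xi^jX=\delta\varrho[\mathcal L_\xi^jf_{\mathbf z}]+\int\varrho_0\,\mathcal L_\xi^jf_{\mathbf z}-(\boldsymbol\xi\cdot\nabla_z)^j\!\int\varrho_0f_{\mathbf z}.$$

For $j\ge1$ both numerical terms vanish when $\varrho_0$ is constant. Each therefore carries a derivative of $\varrho_0$ and is at most $C\sigma^2R^{1-2j}\eta/d$. By (20), $\|X\Lambda\|\le C\sigma$ and

$$\|(\mathcal D_\xi^jX)\Lambda\|\le CR^{-2j}\left(\sigma+\sigma^2R/d\right)\eta(\mathbf z/R)\qquad(j\ge1).$$

The adjoints obey the same bounds. By the Leibniz rule, these scales contribute to (21) at most

$$CR^{2-2k}\int_0^R\frac{ds}{\sigma^4}\left(\sigma+\frac{\sigma^2R}{d}\right)^2\le CR^{2-2k}\left(1+\frac{R^3}{d^2}\right).\tag{23}$$

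The condition $R\le d^{2/3}$ arises here. The two terms are the shear energy and the Coulomb energy of the displaced density gradient, whose balance also fixed $q_*$.

For $\sigma>R$ and $j\ge1$, the function $\mathcal L^jf_{\mathbf z}$ is a bump of size $R$ at the origin. It has zero integral and height $R^{1-2j}\sigma^{-1}\eta(\mathbf z/\sigma)$. Since $R^3/d\le R^{3/2}$, (20) gives

$$\|(\mathcal D^jX)\Lambda\|\le CR^{5/2-2j}\sigma^{-1}\eta(\mathbf z/\sigma),\qquad\|X\Lambda\|\le C\sigma^{3/2}R^{-1/2}.$$

These scales contribute at most

$$C\int_R^\infty d\sigma\left(R^{5-2k}\sigma^{-4}+R^{2-2k}\sigma^{-3/2}\right)\le CR^{2-2k},$$

which completes the proof of (21).

A rougher estimate suffices for $k\ge8$. In orbitals centered at the origin, $Q=\sum_j\zeta^{j+1}a_j^\dagger a_j+\text{const}$, with $\zeta=(1+2/R^2)^{-1}\ge8/9$. The weights $2\pi|\varphi_j(\mathbf r)|^2$ form a Poisson distribution of mean $x=r^2/2$, under which $|\sqrt j-\sqrt x|$ has uniformly Gaussian tails. Also

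$$|\zeta^{j+1}-\zeta^{x+1}|\le CR^{-1}|\sqrt j-\sqrt x|\,e^{-\min(\sqrt j,\sqrt x)/R}.$$

For complex $|\lambda|\le R$ it follows that $e^{\lambda Q}\psi(\mathbf r)e^{-\lambda Q}=e^{-\lambda\zeta^{x+1}}[\psi(\mathbf r)+O(e^{-r/2R})]$. The prefactors cancel in the density. Thus $\Delta(\mathbf r)=e^{\lambda Q}\rho e^{-\lambda Q}-\rho$ is a one-body operator whose one-particle trace norm is $O(e^{-r/2R})$. Since $\int\Delta=0$,

$$H_\lambda-H=\frac12\int\{\Delta(\mathbf r),\Phi(\mathbf r)-\Phi(0)\}+\int(U+te^{-r^2/R^2})\Delta+\frac12\int\frac{\Delta(\mathbf r)\Delta(\mathbf r')}{|\mathbf r-\mathbf r'|}.$$

With $\Theta\le C$ this gives $\|(H_\lambda-H)M^{-1}\|\le CR^3$. Cauchy's inequality and the operator monotonicity of the square root then give $\pm\mathcal D^kH\le Ck!\,R^{3-k}M$ for even $k$.

For real $\lambda$, the Hermitian part ${\rm Re}\,H_\lambda$ is the sum of $\lambda^k\mathcal D^kH/k!$ over even $k$. When $|\lambda|\le\sqrt R$, the terms with $k\ge8$ total at most $C\lambda^8R^{-5}M\le C\lambda^2R^{-2}M$. Together with (21), this shows that ${\rm Re}\,H_\lambda\ge H-C\lambda^2R^{-2}(1+R\hat H)$. Hence

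$${\rm Re}\,H_\lambda-E(t)\ge\tfrac12\hat H-C\lambda^2/R^2\qquad(|\lambda|\le c\sqrt R).\tag{24}$$

The last step applies (24) to the tunneling amplitude. Differentiate the norm of $e^{\pm\lambda sQ/\tau}e^{-s\hat H}\Psi$ for $0\le s\le\tau$, and put $h=2\lambda/\tau$. The Hermitian part of the generator is at least $\frac12(\hat H\mp hQ)-C\lambda^2/R^2$, and $\hat H\mp hQ\ge E(t\mp h)-E(t)$. Therefore

$$\|e^{\pm\lambda Q}e^{-\tau\hat H}\|\le\exp\left\{\tfrac\tau2[E(t)-E(t\mp h)]+C\tau\lambda^2/R^2\right\}.$$

Since $a^\dagger(0)=e^{-\lambda\zeta}e^{\lambda Q}a^\dagger(0)e^{-\lambda Q}$, we obtain

$$\|e^{-\tau\hat H}a^\dagger(0)e^{-\tau\hat H}\|\le\exp\left\{-\lambda\zeta+\tfrac\tau2S_h(t)+C\tau\lambda^2/R^2\right\},\tag{25}$$

where $S_h(t)=2E(t)-E(t+h)-E(t-h)$. The ratio $S_h/h^2$ is the static capacitance seen by the gate.

The function $E$ is concave, and by (19) its slope is at most $CR$ in magnitude. So $S_h\ge0$, and $\int_{-1}^1S_h\,dt\le CRh^2$ for $h\le1$. Outside a set of measure $p$ we therefore have

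$$S_h(t)\le CRh^2/p .\tag{26}$$

Choose $\tau=R^{3/2}p^{-1/2}$ and $\lambda=\varepsilon\sqrt{pR}$, with $\varepsilon$ a small constant, so that $h=2\varepsilon p/R$. The exponent in (25) is then at most $-\lambda(\zeta-C\varepsilon)\le-\lambda/2$. Consequently

$$\|\theta_\omega a^\dagger(0)\theta_\omega\|\le e^{2\omega\tau-\lambda/2}.$$

Taking $\omega=\lambda/8\tau=\varepsilon p/8R$ proves (13).

Some exceptional voltages are unavoidable. If the gate pulls an orbital of an empty region down to the Fermi level, then $W=1$. However, (13) holds at every $t$ that satisfies (26). This includes the ungated edge, $t=0$, whenever its capacitance has the classical order $R$ that the electrostatic picture [3] assumes.

At $R=d^{2/3}$ and fixed $p$, (13) gives $W\le\exp(-cd^{1/3})$ at an energy of order $d^{-2/3}$. By (11), the elastic edge has exactly this order. For smaller $R$ the bound reads $\exp(-c\,\omega^{-1/2})$ with $\omega\sim1/R$, the form found in the harmonic theory of the bulk [8]. The hardening of the gap as $d\to\infty$, which CV inferred from independent bosons, thus holds for the microscopic Hamiltonian in this quantitative sense.

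The two results have different scopes. Equation (10) is asymptotically exact for the model (1), which we have not derived from (12). Like the theory of CV, that model omits scattering between branches and composite electron operators, which can lower the exponent at the very lowest energies [9,13]. Inequality (13) needs no model of the ground state, but it is one-sided. It does not fix an exponent as $\omega\to0$, and it allows the stronger suppression predicted for slowly relaxing liquids [11].

In conclusion, the tunneling exponent of a smooth edge with a nonzero layer stiffness is finite without a cutoff and grows as the cube root of the width. The microscopic Coulomb Hamiltonian enforces a suppression of at least this order. Experiments with a tunable gate-defined edge could distinguish this law from the linear one, and (10) would then give a measure of the stiffness of the edge.
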